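\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\allowdisplaybreaks
\begin{document}

\title[A short proof for a tropical climate model]{A short proof of global well-posedness for a tropical climate model without thermal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Li and Titi on global strong solutions, with arbitrary $H^1$ data, to the two-dimensional tropical climate model with viscosity and without thermal diffusion. The ordinary $H^1$ energy estimate turns out to close directly. In Fourier variables, the time integral of the Lipschitz norm of the barotropic velocity is controlled by that of the squared Wiener norm of the two velocities, and the latter exceeds the basic energy norm by only one logarithm. No change of unknowns, commutator estimate, $L^p$ parabolic theory or higher order energy estimate is needed for the $H^1$ bound. The same Fourier computation yields the boundedness of the temperature and the uniqueness, together with Lipschitz dependence on the data in $L^2$.
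\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Large-scale winds in the tropics are commonly described by two vertical modes: the barotropic mode, which does not depend on height, and the first baroclinic mode, which changes sign across the troposphere. By projecting the primitive equations onto these two modes, Frierson--Majda--Pauluis \cite{FMP} obtained a two-dimensional model of their interaction. Its viscous version, without thermal diffusion, is
\begin{align}
&\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p+\dv(v\otimes v)=0,\label{eq-u}\\
&\dv u=0,\label{eq-div}\\
&\partial_t v+(u\cdot\nabla) v-\Delta v+\nabla\theta+(v\cdot\nabla)u=0,\label{eq-v}\\
&\partial_t\theta+u\cdot\nabla\theta+\dv v=0.\label{eq-theta}
\end{align}
The vector fields $u$ and $v$ are the barotropic and baroclinic velocities, and the scalars $\theta$ and $p$ are the temperature and the pressure. We pose the system on $\R^2$, with
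\begin{equation}\label{ic}
(u,v,\theta)|_{t=0}=(u_0,v_0,\theta_0).
\end{equation}

Li--Titi \cite{LT1} proved that this problem has a unique global strong solution for $H^1$ data with $\theta_0\in L^\infty$. They work with the new unknown $v+\nabla(-\Delta)^{-1}\theta$, and use two commutator theorems for the Riesz transforms, an $L^4$ estimate of $\theta$, time-weighted higher order estimates and a logarithmic Gronwall lemma. Uniqueness is proved in $H^{-1}$. In \cite{LT2} they treated a related moist model without the $L^\infty$ assumption, using $L^p$ estimates for the heat equation and, for uniqueness, a logarithmic differential inequality. For (\ref{eq-u})--(\ref{eq-theta}) itself, Liu and Zhao removed the $L^\infty$ assumption by passing to Lagrangian coordinates; see the account in \cite[Section 1.1]{IKK}. Smoother data and fractional dissipation were studied by Dong--Wu--Ye \cite{DWY}, again through a combination of $v$ and $\theta$.

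Two works on this model are closer to our method. Ye \cite{Ye} bounded $\nabla u$ in $L^1_tL^\infty_x$ directly by the basic energy, using parabolic smoothing in Besov spaces. That argument requires a stronger dissipation $(-\Delta)^\alpha u$, with $\alpha>1$. In--Kim--Kim \cite{IKK} estimated $\|\nabla u\|_{L^\infty}$ through the Duhamel formula in Fourier variables to obtain stability and decay for small $H^1$ data, taking global existence from the results above. Our purpose is to show that a Fourier estimate of this kind proves the whole large data theorem.

We write $\|\cdot\|_r$ for the norm of $L^r=L^r(\R^2)$, and $H^m=H^m(\R^2)$, with $\|f\|_{H^1}^2=\|f\|_2^2+\|\nabla f\|_2^2$. Vectors and matrices carry the Euclidean norm, repeated indices are summed, and $C$ denotes an absolute constant that may change from line to line. We abbreviate
$$
U=(u,v),\qquad Z=(u,v,\theta),\qquad Z_0=(u_0,v_0,\theta_0).
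$$
A \emph{strong solution} on $[0,T]$ is a triple $Z$ such that
\begin{equation}\label{reg}
\begin{gathered}
(u,v)\in C([0,T];H^1)\cap L^2(0,T;H^2),\\
\theta\in C([0,T];L^2)\cap L^\infty(0,T;H^1),\\
(\partial_tu,\partial_tv,\partial_t\theta)\in L^2(0,T;L^2),
\end{gathered}
\end{equation}
and (\ref{eq-u})--(\ref{eq-theta}) hold for some pressure $p$. It is \emph{global} if this is true for every $T>0$.

\begin{theorem}\label{thm}
Let $(u_0,v_0,\theta_0)\in H^1$ and $\dv u_0=0$. Then problem (\ref{eq-u})--(\ref{ic}) has exactly one global strong solution. For every $T>0$ it satisfies
$$
\nabla u\in L^1(0,T;L^\infty).
$$
If in addition $\theta_0\in L^\infty$, then $\theta\in L^\infty(0,T;L^\infty)$ for every $T>0$.
\end{theorem}

\begin{remark}
(i) Theorem \ref{thm} contains Theorem 1.1 of \cite{LT1}. Uniqueness holds here in the whole class (\ref{reg}), and its proof uses no $L^\infty$ bound on $\theta$ or $\nabla u$.

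(ii) Propositions \ref{prop-H1} and \ref{prop-stab} also show that the solution map is Lipschitz from $L^2$ to $C([0,T];L^2)$ on bounded subsets of $H^1$. For the moist model, continuous dependence was obtained in \cite{LT2} under an additional $L^m$ assumption, $m>2$, on the gradients of the initial temperature and moisture.
\end{remark}

The obstacle to global existence is the term $\|\nabla u\|_\infty\|\nabla\theta\|_2^2$ in the $H^1$ energy inequality. Let $\|f\|_A=\|\widehat f\|_1$ be the norm of the Wiener algebra. The temperature does not appear in (\ref{eq-u}), and the nonlinearity there is the divergence of a quadratic expression in $U$. Integrating each Fourier mode in time therefore gives
$$
\int_0^t\|\nabla u\|_\infty ds\leq\sqrt t\,\|\nabla u_0\|_2+2\int_0^t\|U\|_A^2ds.
$$
Consequently, if $Y=e+\|\nabla Z\|_2^2$, the growth of $\log Y$ is controlled by $\int_0^t\|U\|_A^2ds$. Splitting the frequencies at $|\xi|^2\sim Y$ bounds $\|U\|_A^2$ by $C\|U\|_{H^1}^2\log Y$, plus a term that the viscosity absorbs. The basic energy makes $\|U\|_{H^1}^2$ integrable in time, so the usual Gronwall inequality bounds $\log Y$.

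For uniqueness, the obstacle in the $L^2$ estimate is the term $(u_1-u_2)\cdot\nabla\theta_2$, because $H^1$ does not embed in $L^\infty$. However, only the time integral of $\|u_1-u_2\|_\infty$ is needed, and the same Fourier computation controls it with no logarithmic loss.

The individual tools are known. Estimating Navier--Stokes flows by the $L^1$ norm of the Fourier transform in space and time is the idea of Lei--Lin \cite{LL}. The frequency splitting is that of Brezis--Gallouet \cite{BG}. Their inequality, and the division by $Y$, are also used in \cite{LT1}, but there the inequality is applied to $\nabla u$, which brings in third derivatives. Closing a two-dimensional estimate with one logarithm against the energy dissipation follows the pattern of Chemin--Masmoudi \cite{CM} for viscoelastic fluids, and of Masmoudi \cite{Mas} and Kang--Lee \cite{KL} for the Maxwell--Navier--Stokes system. Finally, the use of the flux $\dv v-\theta$ and of the maximum principle to bound $\theta$ is taken from \cite{LT1}. No result of these papers is assumed below.

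Section \ref{sec2} contains two lemmas on the Fourier transform. Existence and the additional regularity are proved in section \ref{sec3}, and uniqueness in section \ref{sec4}.

\section{Preliminaries}
\label{sec2}

Set $\widehat f(\xi)=(2\pi)^{-2}\int_{\R^2}f(x)e^{-ix\cdot\xi}dx$ and $\|f\|_A=\|\widehat f\|_1$. With this normalization, $\|\widehat f\|_2=(2\pi)^{-1}\|f\|_2$ and $\widehat{fg}=\widehat f*\widehat g$. The inversion formula and Young's convolution inequality give
\begin{equation}\label{algebra}
\|f\|_\infty\leq\|f\|_A,\qquad\|f\otimes g\|_A\leq\|f\|_A\|g\|_A.
\end{equation}

The first lemma is the Brezis--Gallouet inequality, in the form that its usual proof provides.

\begin{lemma}[Frequency splitting]\label{lem-BG}
For all $f\in H^2$ and $\lambda>0$,
$$
\|f\|_A^2\leq\|f\|_{H^1}^2\log(1+\lambda)+\lambda^{-1}\|\Delta f\|_2^2.
$$
In particular, $\|f\|_\infty\leq\|f\|_A\leq C\|f\|_{H^2}$.
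\end{lemma}

\begin{proof}
We have
$$
\int_{|\xi|^2\leq\lambda}\frac{d\xi}{1+|\xi|^2}=\pi\log(1+\lambda),\qquad
\int_{|\xi|^2>\lambda}\frac{d\xi}{|\xi|^4}=\frac\pi\lambda.
$$
The Cauchy--Schwarz inequality on these two regions yields
$$
\|f\|_A\leq\frac{\sqrt\pi}{2\pi}\left(\|f\|_{H^1}\sqrt{\log(1+\lambda)}+\lambda^{-\frac12}\|\Delta f\|_2\right),
$$
and it remains to take squares.
\end{proof}

The second lemma is all that we need to know about the heat equation.

\begin{lemma}[Heat equation]\label{lem-heat}
Let $w\in C([0,T];L^2)$ and $f\in L^1(0,T;L^2)$ satisfy $\partial_tw-\Delta w=f$ in the sense of distributions, and put $w_0=w(0)$. Then, for $0<t\leq T$,
\begin{equation}\label{heat0}
\int_0^t\|w\|_\infty ds\leq\sqrt t\left(\|w_0\|_2+\int_0^t\|f\|_2ds\right).
\end{equation}
If moreover $w_0\in H^1$ and $|\widehat f|\leq|\xi||\widehat F|$ for some function $F$, then
\begin{equation}\label{heat1}
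\int_0^t\|\nabla w\|_\infty ds\leq\sqrt t\,\|\nabla w_0\|_2+\int_0^t\|F\|_Ads.
\end{equation}
\end{lemma}

\begin{proof}
Duhamel's formula reads
$$
\widehat w(\xi,s)=e^{-s|\xi|^2}\widehat w_0(\xi)+\int_0^se^{-(s-\tau)|\xi|^2}\widehat f(\xi,\tau)d\tau.
$$
Since $\int_0^te^{-s|\xi|^2}ds\leq m(\xi):=\min\{t,|\xi|^{-2}\}$, Tonelli's theorem gives
\begin{equation}\label{mode}
\int_0^t|\widehat w(\xi,s)|ds\leq m(\xi)\left(|\widehat w_0(\xi)|+\int_0^t|\widehat f(\xi,s)|ds\right).
\end{equation}
Now $\|m\|_2^2=2\pi t$, so $\int m|\widehat g|d\xi\leq\sqrt t\,\|g\|_2$ for every $g\in L^2$. Integrating (\ref{mode}) in $\xi$ and using (\ref{algebra}) proves (\ref{heat0}). For (\ref{heat1}), multiply (\ref{mode}) by $|\xi|$ before integrating, take $g=\nabla w_0$ in the first term, and use $|\xi|m|\widehat f|\leq|\xi|^2m|\widehat F|\leq|\widehat F|$ in the second.
\end{proof}

We finish by eliminating the pressure. Let $\mathbb P$ be the orthogonal projection of $L^2$ onto the divergence-free fields. Its symbol $I-\xi\otimes\xi/|\xi|^2$ has operator norm one. For $U=(u,v)$ and $\tilde U=(\tilde u,\tilde v)$, define
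$$
B(U,\tilde U)=\Big(\mathbb P\big[(u\cdot\nabla)\tilde u+(v\cdot\nabla)\tilde v+v\dv\tilde v\big],\ (u\cdot\nabla)\tilde v+(v\cdot\nabla)\tilde u\Big).
$$
This map is bilinear, and
\begin{equation}\label{B}
\|B(U,\tilde U)\|_2\leq C\big\||U||\nabla\tilde U|\big\|_2.
\end{equation}
If $\dv u=0$, the first component of $B(U,U)$ equals $\mathbb P\dv(u\otimes u+v\otimes v)$. The kernel of $\mathbb P$ consists of the gradients that lie in $L^2$. Hence, in the class (\ref{reg}) and under (\ref{eq-div}), equations (\ref{eq-u}) and (\ref{eq-v}) are equivalent to
\begin{equation}\label{eq-U}
\partial_tU-\Delta U+(0,\nabla\theta)+B(U,U)=0.
\end{equation}

\section{Global existence}
\label{sec3}

Fix $Z_0\in H^1$ with $\dv u_0=0$. We use the classical Friedrichs approximation. Let $J_n$ be the Fourier multiplier whose symbol is the indicator function of $\{|\xi|\leq n\}$, and consider
\begin{equation}\label{approx}
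\left\{
\begin{aligned}
&\partial_tU-\Delta U+(0,\nabla\theta)+J_nB(U,U)=0,\\
&\partial_t\theta+\dv v+J_n(u\cdot\nabla\theta)=0,\\
&Z(0)=J_nZ_0,
\end{aligned}
\right.
\end{equation}
in the closed subspace $X_n=\{Z\in L^2:\ J_nZ=Z,\ \dv u=0\}$ of $L^2$. We omit the index $n$ on the solution until we pass to the limit.

\begin{proposition}[Basic energy estimate]\label{prop-L2}
Problem (\ref{approx}) has a unique solution $Z\in C^1([0,\infty);X_n)$, and for all $t\geq0$,
\begin{equation}\label{energy}
\|Z(t)\|_2^2+2\int_0^t\|\nabla U\|_2^2ds\leq\|Z_0\|_2^2.
\end{equation}
\end{proposition}

\begin{proof}
On $X_n$, the $L^2$ norm controls all Sobolev norms. Thus (\ref{approx}) is an ordinary differential equation in $X_n$, whose vector field is the sum of a bounded linear map and a bounded quadratic map. By Picard's theorem it has a unique solution, which continues as long as $\|Z\|_2$ stays bounded.

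Take the inner product of (\ref{approx}) with $Z$. The projections $J_n$ and $\mathbb P$ drop out, and the three terms containing $u\cdot\nabla$ vanish because $\dv u=0$. The coupling terms cancel in pairs:
$$
\int_{\R^2}\big[\dv(v\otimes v)\cdot u+(v\cdot\nabla)u\cdot v\big]dx=0,\qquad
\int_{\R^2}(\nabla\theta\cdot v+\theta\dv v)dx=0.
$$
Therefore $\frac{d}{dt}\|Z\|_2^2+2\|\nabla U\|_2^2=0$. This proves (\ref{energy}), and the solution is global.
\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}[$H^1$ estimate]\label{prop-H1}
For every $T>0$, the solution of (\ref{approx}) satisfies
$$
\sup_{0\leq t\leq T}\|Z\|_{H^1}^2+\int_0^T\big(\|U\|_{H^2}^2+\|\partial_tZ\|_2^2\big)dt\leq S,
$$
where $S$ depends only on $T$ and on an upper bound for $\|Z_0\|_{H^1}$, and not on $n$.
\end{proposition}

\begin{proof}
Put $Y=e+\|\nabla Z\|_2^2$, and take the inner product of (\ref{approx}) with $-\Delta Z\in X_n$. The projections drop out again, and $\int(\nabla\theta\cdot\Delta v+\dv v\,\Delta\theta)dx=0$. Integrating by parts in the transport term of $\theta$, and using $\dv u=0$ and (\ref{B}), we find
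\begin{align*}
\frac12Y'+\|\Delta U\|_2^2
&=\int_{\R^2}B(U,U)\cdot\Delta U\,dx-\int_{\R^2}\partial_iu^j\,\partial_j\theta\,\partial_i\theta\,dx\\
&\leq C\|U\|_\infty\|\nabla U\|_2\|\Delta U\|_2+\|\nabla u\|_\infty\|\nabla\theta\|_2^2.
\end{align*}
By Young's inequality and (\ref{algebra}),
\begin{equation}\label{H1}
Y'+\|\Delta U\|_2^2\leq\big(C\|U\|_A^2+2\|\nabla u\|_\infty\big)Y.
\end{equation}

The equation for $u$ is $\partial_tu-\Delta u=-J_n\mathbb P\dv F$, with $F=u\otimes u+v\otimes v$. The Fourier transform of its right-hand side is bounded by $|\xi||\widehat F|$, and $\|F\|_A\leq2\|U\|_A^2$ by (\ref{algebra}). Hence (\ref{heat1}) gives
\begin{equation}\label{lip}
\int_0^t\|\nabla u\|_\infty ds\leq\sqrt t\,\|\nabla u_0\|_2+2\int_0^t\|U\|_A^2ds.
\end{equation}
Divide (\ref{H1}) by $Y$, integrate in time, and insert (\ref{lip}). For $t\leq T$ we obtain
\begin{equation}\label{logY}
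\log Y(t)+\int_0^t\frac{\|\Delta U\|_2^2}{Y}ds\leq a+K\int_0^t\|U\|_A^2ds,
\end{equation}
where $K>0$ is an absolute constant and $a=\log(e+\|\nabla Z_0\|_2^2)+2\sqrt T\|\nabla u_0\|_2$.

At each time $s$, apply Lemma \ref{lem-BG} with $\lambda=2KY(s)$. Since $Y\geq e$, we have $\log(1+2KY)\leq C\log Y$, and so
$$
K\|U\|_A^2\leq C\|U\|_{H^1}^2\log Y+\frac{\|\Delta U\|_2^2}{2Y}.
$$
The last term is absorbed by the left-hand side of (\ref{logY}), which leaves
$$
\log Y(t)+\int_0^t\frac{\|\Delta U\|_2^2}{2Y}ds\leq a+C\int_0^t\|U\|_{H^1}^2\log Y\,ds.
$$
By (\ref{energy}), $\int_0^T\|U\|_{H^1}^2ds\leq(1+T)\|Z_0\|_2^2$. Gronwall's inequality therefore bounds the left-hand side on $[0,T]$ by
$$
L:=a\exp\big(C(1+T)\|Z_0\|_2^2\big).
$$
It follows that $Y\leq e^L$ on $[0,T]$, and then that $\int_0^T\|\Delta U\|_2^2ds\leq2Le^L$. Together with (\ref{energy}), this bounds $Z$ in $L^\infty(0,T;H^1)$ and $U$ in $L^2(0,T;H^2)$. Finally, (\ref{approx}) and (\ref{B}) give
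$$
\|\partial_tZ\|_2\leq\|\Delta U\|_2+C(1+\|U\|_{H^2})\|\nabla Z\|_2,
$$
and the right-hand side is bounded in $L^2(0,T)$.
\end{proof}

The two $L^\infty$ bounds in Theorem \ref{thm} need not be carried through the approximation, because every strong solution has them.

\begin{proposition}[$L^\infty$ bounds]\label{prop-Linfty}
Let $Z$ be a strong solution to (\ref{eq-u})--(\ref{ic}) on $[0,T]$. Then $\nabla u\in L^1(0,T;L^\infty)$. If $\theta_0\in L^\infty$, then also $\theta\in L^\infty(0,T;L^\infty)$.
\end{proposition}

\begin{proof}
The derivation of (\ref{lip}) applies to $Z$, with $J_n$ omitted. Its right-hand side is finite because $U\in L^2(0,T;H^2)$. This proves the first assertion.

Following \cite{LT1}, let $\phi=\dv v-\theta$. By (\ref{reg}), $\phi\in C([0,T];L^2)\cap L^2(0,T;H^1)$. Subtracting (\ref{eq-theta}) from the divergence of (\ref{eq-v}) gives, in the sense of distributions,
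$$
\partial_t\phi-\Delta\phi=\dv v-u\cdot\nabla\phi-2\,\partial_iu^j\partial_jv^i.
$$
The $L^2$ norm of the right-hand side is at most
$$
C\big(\|\nabla v\|_2+\|u\|_\infty\|\nabla\phi\|_2+\|\nabla U\|_4^2\big),
$$
which lies in $L^1(0,T)$ by (\ref{reg}) and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$. Hence $\phi\in L^1(0,T;L^\infty)$, by (\ref{heat0}).

Equation (\ref{eq-theta}) can be written as $\partial_t\theta+u\cdot\nabla\theta=-\theta-\phi$. Set
$$
k(t)=1+\|\theta_0\|_\infty+\int_0^t\|\phi\|_\infty ds,\qquad g=\max\{\theta-k,0\}.
$$
Since $k\geq1$, the set $\{\theta(t)>k(t)\}$ has measure at most $\|\theta(t)\|_2^2$. The chain rule thus shows that $g\in L^\infty(0,T;H^1)\cap W^{1,1}(0,T;L^2)$ and
$$
\partial_tg+u\cdot\nabla g=-\mathbf 1_{\{\theta>k\}}\big(\theta+\phi+\|\phi\|_\infty\big)\leq0.
$$
Multiplying by $g$ and integrating, we get $\frac{d}{dt}\|g\|_2^2\leq0$. As $g(0)=0$, we conclude that $\theta\leq k$. The same argument for $(-\theta,-\phi)$ gives $-\theta\leq k$. Thus $|\theta|\leq k(T)$.
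\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm}: existence and regularity}]
Let $Z_n=(U_n,\theta_n)$ solve (\ref{approx}). By Proposition \ref{prop-H1}, the sequence $Z_n$ is in particular bounded in $H^1(\R^2\times(0,T))$ for each $T$. Weak compactness, Rellich's theorem and a diagonal argument provide a subsequence and a limit $Z$ such that, for all $T,R>0$,
\begin{align*}
&Z_n\to Z&&\text{weakly-$*$ in }L^\infty(0,T;H^1)\text{ and weakly in }H^1(0,T;L^2),\\
&U_n\to U&&\text{weakly in }L^2(0,T;H^2),\\
&Z_n\to Z&&\text{strongly in }L^2(\{|x|<R\}\times(0,T)).
\end{align*}
The limit obeys the bound of Proposition \ref{prop-H1}, and $\dv u=0$. Evaluation at $t=0$ is a bounded linear map from $H^1(0,T;L^2)$ to $L^2$, so $Z(0)=\lim J_nZ_0=Z_0$.

Before the projections are applied, each nonlinear term in (\ref{approx}) is a sum of products of a component of $U_n$ and a component of $\nabla Z_n$. The first factor converges strongly in $L^2_{\rm loc}$ and the second weakly in $L^2$, so the product converges in distributions to the corresponding product for $Z$. Since $\||U_n||\nabla Z_n|\|_2\leq C\|U_n\|_{H^2}\|\nabla Z_n\|_2$, these products are bounded in $L^2(0,T;L^2)$, and hence converge weakly in that space. This convergence survives the projections, because $\mathbb P$ is bounded, and $J_n$ is self-adjoint and tends strongly to the identity. Therefore $Z$ satisfies (\ref{eq-U}) and (\ref{eq-theta}).

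The continuity in time required in (\ref{reg}) follows from the standard embeddings
$$
H^1(0,T;L^2)\subset C([0,T];L^2),\qquad L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset C([0,T];H^1).
$$
So $Z$ is a global strong solution, and Proposition \ref{prop-Linfty} supplies the remaining regularity.
\end{proof}

\section{Uniqueness of solutions}
\label{sec4}

With (\ref{heat0}) at hand, two solutions can be compared in the basic energy norm.

\begin{proposition}[$L^2$ stability]\label{prop-stab}
Let $Z_i=(U_i,\theta_i)=(u_i,v_i,\theta_i)$, $i=1,2$, be strong solutions on $[0,T]$. Then
$$
\sup_{0\leq t\leq T}\|Z_1(t)-Z_2(t)\|_2\leq C_*\|Z_1(0)-Z_2(0)\|_2,
$$
where $C_*$ depends only on $T$ and on upper bounds for the norms of $U_1,U_2$ in $L^2(0,T;H^2)$ and for $M:=\|\nabla\theta_2\|_{L^\infty(0,T;L^2)}$.
\end{proposition}

\begin{proof}
In this proof, $Z=(U,\theta)=(u,v,\theta)$ denotes $Z_1-Z_2$. It satisfies
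\begin{align}
&\partial_tU-\Delta U+(0,\nabla\theta)=-G,\label{diff-U}\\
&\partial_t\theta+u_1\cdot\nabla\theta+\dv v=-u\cdot\nabla\theta_2,\label{diff-theta}
\end{align}
where $G=B(U_1,U)+B(U,U_2)$. By (\ref{B}) and the Sobolev embeddings,
$$
\|G\|_2\leq C\big(\|U_1\|_\infty\|\nabla U\|_2+\|U\|_4\|\nabla U_2\|_4\big)\leq h\|U\|_{H^1},
$$
with $h=C(\|U_1\|_{H^2}+\|U_2\|_{H^2})\in L^2(0,T)$. All terms in (\ref{diff-U})--(\ref{diff-theta}) belong to $L^2(0,T;L^2)$, so we may take the inner product with $Z$. This gives
\begin{equation}\label{diff-energy}
\frac12\frac{d}{dt}\|Z\|_2^2+\|\nabla U\|_2^2\leq\big(\|G\|_2+M\|u\|_\infty\big)\|Z\|_2.
\end{equation}

Let $I=[t_0,t_1]\subset[0,T]$ have length at most one, and put
$$
D^2=\sup_{I}\|Z\|_2^2+\int_I\|\nabla U\|_2^2ds,\qquad \delta=\|Z(t_0)\|_2,\qquad\eta=\|h\|_{L^2(I)}.
$$
Then $\delta\leq D$ and $\int_I\|U\|_{H^1}^2ds\leq D^2$, so that $\int_I\|G\|_2ds\leq\eta D$. By (\ref{diff-U}), $u$ solves a heat equation whose source is the first component of $-G$. Applying (\ref{heat0}) from the time $t_0$, we get
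$$
\int_I\|u\|_\infty ds\leq\delta+\eta D.
$$
Integration of (\ref{diff-energy}) now yields, for $t\in I$,
\begin{align*}
\|Z(t)\|_2^2+2\int_{t_0}^t\|\nabla U\|_2^2ds
&\leq\delta^2+2\big(\eta D+M(\delta+\eta D)\big)D\\
&\leq2(1+M)(\delta+\eta D)D.
\end{align*}
Hence $D^2\leq3(1+M)(\delta+\eta D)D$. If $6(1+M)\eta\leq1$, it follows that
\begin{equation}\label{step}
\sup_I\|Z\|_2\leq D\leq6(1+M)\|Z(t_0)\|_2.
\end{equation}

Both conditions on $I$ hold when $\int_I\big(1+36(1+M)^2h^2\big)ds\leq1$. We can divide $[0,T]$ into
$$
N\leq1+T+36(1+M)^2\|h\|_{L^2(0,T)}^2
$$
consecutive intervals with this property. Applying (\ref{step}) on each of them in turn proves the proposition, with $C_*=(6+6M)^N$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm}: uniqueness}]
By Proposition \ref{prop-stab}, two global strong solutions with the same initial data agree on $[0,T]$ for every $T>0$.
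\end{proof}

\end{document}
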